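\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the optimal $L_p$-$L_q$ Khintchine inequality in a fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the Khintchine inequality between the $p$th and $q$th moments of a weighted sum of $n$ random signs, for every $n$ and all $p>q$ with $p\ge4$ and $q\ge3$. The only extremizers are the sums with equal weights. The range of $q$ is optimal: for every $q<3$ other than the classical $q=2$, equal weights fail to be extremal for infinitely many $n$.
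\end{abstract}

\maketitle

\section{Introduction}

Let $\ve_1,\ve_2,\ldots$ be independent symmetric random signs. For $a\in\R^n$ put $S=S_a=\sum_{i=1}^na_i\ve_i$, and let $S_n=\ve_1+\ldots+\ve_n$. We write $\|X\|_p=(\E|X|^p)^{1/p}$ and $\gamma_p=\|G\|_p$, where $G$ is a standard Gaussian variable. For $p>q>0$ the best constants in the inequality of Khintchine \cite{K23} are
\[
C_{p,q,n}=\max_{a\in\R^n\setminus\{0\}}\frac{\|S_a\|_p}{\|S_a\|_q},\qquad C_{p,q}=\sup_{n\ge1}C_{p,q,n}.
\]

Most of the earlier work concerns $C_{p,q}$. Following Whittle \cite{W60} and Szarek \cite{S76}, Haagerup \cite{H81} found this constant whenever one of the exponents is $2$. Nayar and Oleszkiewicz \cite{NO12} proved that $C_{p,q}=\gamma_p/\gamma_q$ for even integers $p>q$. The main theorem of Barański, Murawski, Nayar and Oleszkiewicz \cite{BMNO} states that $C_{p,4}=\gamma_p/\gamma_4$ for all real $p\ge4$.

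Much less is known about the finer constants $C_{p,q,n}$. The natural guess is
\begin{equation}\label{eq:flat}
C_{p,q,n}=\frac{\|S_n\|_p}{\|S_n\|_q}.
\end{equation}
For $q=2$ and $p\ge3$ this is a result of Eaton \cite{E70} and Komorowski \cite{K88}. For $q=4$ and $p\ge5$ the problem was reduced in \cite{BMNO} to the vectors $(x,1,\ldots,1)$ with $x\ge1$, and $x=1$ was conjectured to be the best choice. Gao and Qian \cite{GQ26} recently proved this, and so established \eqref{eq:flat} for $q=4$, $p\ge5$. Both results use the explicit formula for the lower moment, which is not available for general $q$. We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $p>q\ge3$ and suppose that $p\ge4$ or $q\ge\frac72$. Then \eqref{eq:flat} holds for every $n$, and the maximum is attained only when $|a_1|=\ldots=|a_n|$.
\end{theorem}

\noindent Taking $q=4$ and letting $n\to\infty$ we recover the theorem of \cite{BMNO}. Even for $q=4$, Theorem \ref{thm:main} adds the range $4<p<5$ to the result of \cite{GQ26}. One might expect \eqref{eq:flat} to hold for all $p>q\ge2$, at least for large $p$. This is false.

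\begin{theorem}\label{thm:fail}
Let $p>q>0$. Formula \eqref{eq:flat} fails for infinitely many $n$ in each of the following cases:
\[
\text{(a) } q<3,\ q\ne2,\qquad\text{(b) } q=2,\ p<3,\qquad\text{(c) } q=3,\ p<\tfrac72.
\]
\end{theorem}

\noindent Thus for $p\ge4$ the answer is complete: \emph{equal coefficients are extremal in every dimension if and only if $q=2$ or $q\ge3$}. All pairs for which this question remains undecided lie in the region $3\le q<\frac72$, $p<4$. In particular, we do not know whether $p\ge4$ can be replaced by $p\ge\frac72$ in Theorem \ref{thm:main}. By (c), that would be best possible.

Theorem \ref{thm:main} yields a stability estimate around the extremizer. Bounds with the same deficit and with constants depending on $p$ were obtained by Jakimiuk \cite{J25} for $p>3$, and in \cite{GQ26} for $p=3$.

\begin{cor}
If $p\ge4$ and $\sum_{i=1}^na_i^2=1$, then
\[
\frac{\|S\|_p}{\|S_n/\sqrt n\|_p}\le1-\frac16\sum_{i=1}^n\Big(a_i^2-\frac1n\Big)^2.
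\]
\end{cor}

\noindent To see this, call the last sum $\Delta$. Then $\E S^4=3-\frac2n-2\Delta$, so the left hand side is at most $\|S\|_4/\|S_n/\sqrt n\|_4\le(1-\frac23\Delta)^{1/4}\le1-\frac16\Delta$.

The proof of Theorem \ref{thm:main} rests on a monotonicity property. Let $U$ be uniform on $[-1,1]$ and let $S^{[i]}$ be the sum $S$ with $\ve_i$ replaced by $U$. Throughout, distinct summands are independent. For a non-zero vector $a\in[0,\infty)^n$ with $a_1=\max_ja_j$ define
\[
\vr_i(s)=\frac{\E|S^{[i]}|^s}{\E|S^{[1]}|^s},\qquad s>0.
\]

\begin{proposition}\label{prop:key}
If $a_i<a_1$, then $\vr_i'(s)>0$ for $s\ge\frac32$, and $\vr_i(s)<\vr_i(2)$ for $1\le s\le\frac32$.
\end{proposition}

In Section \ref{sec:main} we deduce Theorem \ref{thm:main} from Proposition \ref{prop:key}. In Section \ref{sec:red} we show that the inequality $\vr_i'(s)>0$ passes from $s$ to $s+2$, so that only $s\le\frac72$ needs to be considered. Section \ref{sec:convex} treats $s\in[\frac52,\frac72]$ by convexity, and Section \ref{sec:density} treats $s\in[1,\frac52]$ by a density estimate. Theorem \ref{thm:fail} is proved in Section \ref{sec:fail}.

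\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We start from the identity $\E[\ve_ig(S)]=a_i\E g'(S^{[i]})$, which is also used in \cite[Lemma 4]{BMNO}. For $r>2$ it gives
\begin{equation}\label{eq:stein}
\frac{\partial}{\partial a_i}\E|S|^r=r(r-1)a_i\,\E|S^{[i]}|^{r-2},\qquad \E|S|^r=(r-1)\sum_ja_j^2\,\E|S^{[j]}|^{r-2}.
\end{equation}
Hence
\begin{equation}\label{eq:grad}
\frac{\partial}{\partial a_i}\log\|S\|_r=\frac{a_i\vr_i(r-2)}{\sum_ja_j^2\vr_j(r-2)}.
\end{equation}
In particular, if $n\ge2$ and $\vr_{n,x}$ denotes the function $\vr_n$ of the vector $(1,\ldots,1,x)\in\R^n$, then
\begin{equation}\label{eq:step}
\log\frac{\|S_n\|_r}{\|S_{n-1}\|_r}=\int_0^1\frac{x\,\vr_{n,x}(r-2)}{n-1+x^2\vr_{n,x}(r-2)}\dd x.
\end{equation}
The integrand is a strictly increasing function of $\vr_{n,x}(r-2)$.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:key}]
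By the proposition, $\vr_j(q-2)<\vr_j(p-2)$ whenever $a_j<a_1$. If $a_j=a_1$, then $\vr_j\equiv1$. Let $a$ be a maximizer. We may assume that $a_1\ge\ldots\ge a_n\ge0$. If $0<a_j<a_1$ for some $j$, then \eqref{eq:grad} gives $\frac{\partial}{\partial a_1}\log(\|S\|_p/\|S\|_q)<0$, which is impossible at a maximum over $\R^n\setminus\{0\}$. So $S$ is a multiple of $S_k$ for some $k\le n$. By \eqref{eq:step} the sequence $\|S_k\|_p/\|S_k\|_q$ is strictly increasing, whence $k=n$.
\end{proof}

\section{Reduction of Proposition \ref{prop:key} to $s\le\frac72$}\label{sec:red}

\subsection{Notation and known estimates}
For a random variable $X$ let
\[
L_X(s)=\frac{\mathrm d}{\mathrm ds}\log\E|X|^s=\frac{\E|X|^s\log|X|}{\E|X|^s}.
\]
This function is non-decreasing, and $L_{cX}=L_X+\log c$ for $c>0$. If the law of $X$ is a mixture of the laws of some variables $X_\theta$, then $L_X(s)$ is a weighted average of the numbers $L_{X_\theta}(s)$.

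For a Rademacher sum $X$ with $\E X^2=1$ we shall use Haagerup's inequalities \cite{H81}
\begin{equation}\label{eq:H}
\E|X|^r\le\E|G|^r\quad(r\ge2),\qquad\E|X|^r\ge2^{r/2-1}\quad(1\le r\le\tfrac32),
\end{equation}
and the following special case of the results of \cite{NO12}:
\begin{equation}\label{eq:NO}
\E X^6\le\tfrac53(\E X^4)^2.
\end{equation}
It can also be checked directly, since with $\kappa=\sum a_i^4$ we have $\E X^6\le15-30\kappa+16\kappa^{3/2}\le\frac53(3-2\kappa)^2$. As $U$ has the law of $\sum_{k\ge1}2^{-k}\ve_k$, these estimates remain true when one of the summands is a multiple of $U$.

\subsection{The variables $Y$ and $T$}\label{sub:YT}
In Proposition \ref{prop:key} we may assume that $a_1=1$. Put
\[
\alpha=a_i\in[0,1),\qquad u=1+\alpha,\qquad v=1-\alpha,\qquad R=\sum_{j\ne1,i}a_j\ve_j.
\]
Then $S^{[1]}=U+\alpha\ve_i+R$ and $S^{[i]}=\ve_1+\alpha U+R$, and all coefficients of $R$ lie in $[0,1]$. Let $V_\alpha$ have the density
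\[
\omega(y)=\frac34\cdot\begin{cases}1-y^2/(uv),&|y|\le v,\\(u-|y|)^2/(2\alpha u),&v<|y|<u,\\0,&|y|\ge u,\end{cases}
\]
and define
\[
Y=vU+R,\qquad T=V_\alpha+R.
\]
The law of $U+\alpha\ve_i$ is the mixture of the laws of $vU$ and $\ve_1+\alpha U$ with weights $v$ and $\alpha$. Moreover, in the sense of distributions, $\frac u3\omega''$ is the law of $\ve_1+\alpha U$ minus the law of $vU$. So if $g'$ is locally absolutely continuous, then
\begin{equation}\label{eq:kernel}
\E g(S^{[1]})=v\,\E g(Y)+\alpha\,\E g(S^{[i]}),\qquad\E g(S^{[i]})-\E g(Y)=\frac u3\,\E g''(T).
\end{equation}
Taking $R=0$ and $g(y)=y^2,y^4,y^6$ confirms that $\int\omega=1$ and gives
\begin{equation}\label{eq:Vmom}
\E V_\alpha^2=\frac{1+\alpha^2}{5},\qquad\E V_\alpha^4=\frac{3+10\alpha^2+3\alpha^4}{35}.
\end{equation}
For $s>0$ define $\Theta(s)$ by $\E|S^{[i]}|^s/\E|Y|^s=1+\frac u3\Theta(s)$. By \eqref{eq:kernel},
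\begin{equation}\label{eq:Theta}
\frac1{\vr_i(s)}=\alpha+\frac{v}{1+\frac u3\Theta(s)}\quad(s>0),\qquad\Theta(s)=\frac{s(s-1)\,\E|T|^{s-2}}{\E|Y|^s}\quad(s>1).
\end{equation}
Thus $\vr_i$ is a strictly increasing function of $\Theta$. For $s>1$ the inequality $\vr_i'(s)>0$ is equivalent to each of $L_{S^{[i]}}(s)>L_{S^{[1]}}(s)$, $L_{S^{[i]}}(s)>L_Y(s)$ and
\begin{equation}\label{eq:goal}
L_T(s-2)>L_Y(s)-\frac1s-\frac1{s-1}.
\end{equation}
We say that $s>1$ is \emph{good} if these inequalities hold for all $n$, $a$ and $i$ as in Proposition \ref{prop:key}.

We also record that for $x>0$ and any Rademacher sum $R$, differentiation of $x\,\E|xU+R|^s=\int_0^x\E|y\ve_1+R|^s\dd y$ in $x$ and then in $s$ gives
\begin{equation}\label{eq:dx}
x\frac{\partial}{\partial x}L_{xU+R}(s)=\frac{\partial}{\partial s}\,\frac{\E|x\ve_1+R|^s}{\E|xU+R|^s}.
\end{equation}

\subsection{The inductive step}

\begin{lemma}\label{lem:ind}
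If $s>1$ is good, then so is $s+2$.
\end{lemma}

\begin{proof}
The function $F(a)=L_{S_a^{[1]}}(s)$ is $C^1$ on $\{a_1>0\}$. Let $a\in[0,\infty)^n$ and $a_1=\max_ja_j>0$. Append the coordinate $a_{n+1}=0$. Then $S^{[n+1]}=S$, and \eqref{eq:dx} gives $a_1\partial_1F(a)=\vr_{n+1}'(s)>0$. Next, let $j\ne1$ and $a_j=a_1$. For $h>0$ the variables $S^{[j]}_{a+he_1}$ and $S^{[1]}_{a+he_j}$ have the same law. Since $s$ is good, $F(a+he_j)>F(a+he_1)$, and therefore $\partial_jF(a)\ge\partial_1F(a)>0$.

Consider the truncations $a^t=(\min\{a_j,t\})_{j\le n}$ for $0<t\le a_1$. Along this path only the largest coordinates move, so $F(a^t)$ is strictly increasing in $t$. Let $k(t)=\#\{j:a_j>t\}$. By \eqref{eq:stein}, for $r>2$,
\[
\E|S_a|^r=r(r-1)\int_0^{a_1}k(t)\,t\;\E|S^{[1]}_{a^t}|^{r-2}\dd t.
\]
We take the logarithmic derivative in $r$ at $r=s+2$. The integral contributes a weighted average of the numbers $F(a^t)$, so for every $j$
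\[
L_S(r)<\frac1r+\frac1{r-1}+L_{S^{[1]}}(s)\le\frac1r+\frac1{r-1}+L_{S^{[j]}}(s).
\]
For $a_j>0$ this says that $\frac{\partial}{\partial a_j}\log\E|S|^r=r(r-1)a_j\E|S^{[j]}|^{r-2}/\E|S|^r$ has a positive derivative in $r$ at $r=s+2$. In other words, $\frac{\partial}{\partial a_j}L_S(s+2)>0$, whether or not $a_j$ is the largest coefficient.

Hence for every Rademacher sum $R$ the function $x\mapsto L_{x\ve_1+R}(s+2)$ is strictly increasing on $(0,\infty)$. In the notation of Section \ref{sub:YT}, the variable $Y$ is a mixture of the sums $x\ve_1+R$ with $0<x<v$, while $S^{[i]}$ is a mixture of such sums with $v\le x\le u$. Thus $L_{S^{[i]}}(s+2)>L_Y(s+2)$.
\end{proof}

It remains to show that every $s\in[\frac32,\frac72]$ is good, and that $\Theta(s)<\Theta(2)$ for $s\in[1,\frac32]$. In the next two sections we write
\[
z=s-2,\qquad\psi(y)=|y|^z\log(|y|/\lambda),
\]
where $\lambda>0$ will be specified. The inequality $\E\psi(T)>0$ is the same as $L_T(z)>\log\lambda$.

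\section{Proof of Proposition \ref{prop:key} for $\frac52\le s\le\frac72$}\label{sec:convex}

In this range we show that $\frac{\partial}{\partial x}L_{xU+R}(s)>0$ for every $x>0$ and every Rademacher sum $R=\sum_jb_j\ve_j$. This implies that $s$ is good. For $\alpha=0$ it is immediate from \eqref{eq:dx}. For $\alpha>0$ we get $L_{uU+R}(s)>L_{vU+R}(s)$, and $uU+R$ is a mixture of $vU+R$ and $S^{[i]}$.

Let $V=V_0$, which has density $\frac34(1-y^2)_+$. By \eqref{eq:dx} and \eqref{eq:kernel} with $\alpha=0$, we have to prove \eqref{eq:goal} for
\[
Y=xU+R,\qquad T=xV+R.
\]
We keep this meaning of $Y$ and $T$ until the end of the section, and by homogeneity we assume that $\E Y^2=1$.

Let $Y^*$ have the zero bias distribution of $Y$, introduced by Goldstein and Reinert \cite{GR97} and defined by $\E Yg(Y)=\E g'(Y^*)$. Its density is $\E Y\mathbf 1_{\{Y>y\}}\le\frac12$. Since $\E Ug(U)=\frac13\E g'(V)$, we have
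\begin{equation}\label{eq:zb}
\E g(Y^*)=\frac{x^2}3\,\E g(T)+\sum_jb_j^2\,\E g(xU+R^{[j]}).
\end{equation}
Define $Dg(y)=g(y)-\frac18yg'(y)$.

\begin{lemma}\label{lem:convex}
If $\chi$ is convex and $\chi'$ is locally Lipschitz, then $\E\chi(T)\ge\E D\chi(Y^*)$.
\end{lemma}

\begin{proof}
Let $J=x^2\sum_jb_j^2\,\E\chi''(xV+R^{[j]})$. Integrating by parts twice, for every $y$ we get
\[
\E\chi(xU+y)-\E\chi(xV+y)=\frac{x^2}{16}\int_{-1}^1(1-t^2)^2\chi''(xt+y)\dd t\le\frac{x^2}{12}\,\E\chi''(xV+y).
\]
By convexity, $\E\chi(T)\ge\E\chi(xV+R^{[j]})$. The weights in \eqref{eq:zb} add up to one, so
\[
\E\chi(Y^*)-\E\chi(T)\le\sum_jb_j^2\big(\E\chi(xU+R^{[j]})-\E\chi(xV+R^{[j]})\big)\le\frac J{12}.
\]
Now apply \eqref{eq:zb} to $y\chi'(y)$. As $\chi'$ is non-decreasing, the terms $\E V\chi'(T)$ and $\E R^{[j]}\chi'(xU+R^{[j]})$ are non-negative. Dropping them gives
\[
\E Y^*\chi'(Y^*)\ge\frac{x^2}3\,\E R\chi'(T)+\sum_jb_j^2\,\E\, xU\chi'(xU+R^{[j]})=\frac J3+\frac J3.
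\]
The two estimates together prove the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for $\frac52\le s\le\frac72$]
Take $\log\lambda=L_Y(s)-\frac1s-\frac1{s-1}$ and put $M=\E|Y|^s$. Note that $M\ge1$ and $L_Y(s)\ge0$. We need $\E\psi(T)>0$.

We first replace $\psi$ by a convex function. For $y>0$ and $y_*=\lambda e^{-1/z}$,
\[
\psi'(y)=zy^{z-1}\log\frac y{y_*},\qquad\psi''(y)=zy^{z-2}\Big(1+(z-1)\log\frac y{y_*}\Big).
\]
Hence $\psi''\ge-2\eta$ on $(y_*,\infty)$, where $\eta=0$ for $z\ge1$, and for $z<1$
\begin{equation}\label{eq:eta}
2\eta=\frac{z(1-z)}{2-z}\,e^{-(2-z)m},\qquad m=\frac1{1-z}+\frac1{2-z}-\frac1z-\frac1{z+1}-\frac1{z+2}.
\end{equation}
Indeed, for $z<1$ the maximum of $-\psi''$ is attained at $\log y=L_Y(s)+m\ge m$, and equals $\frac{z(1-z)}{2-z}y^{z-2}$ there. Let $\beta(y)=(\psi(y)-\psi(y_*))\mathbf 1_{\{|y|\le y_*\}}$. Then Lemma \ref{lem:convex} applies to $\chi(y)=\psi(y)-\beta(y)+\eta y^2$. We have $\beta\ge0$, $\E T^2\le1$, $D(y^2)=\frac34y^2$ and $\E(Y^*)^2=\frac13\E Y^4\ge\frac13$. Therefore
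\begin{equation}\label{eq:three}
\E\psi(T)\ge\E\chi(T)-\eta\ge\E D\psi(Y^*)-\E D\beta(Y^*)-\tfrac34\eta.
\end{equation}

The first term can be computed. The identity $\E|Y^*|^z=\E|Y|^{z+2}/(z+1)$ and its derivative in $z$ give $\E|Y^*|^z=\frac M{s-1}$ and $\E\psi(Y^*)=\frac M{s(s-1)}$. Since $y\psi'(y)=z\psi(y)+|y|^z$,
\[
\E D\psi(Y^*)=\frac{5-s}{4s(s-1)}\,M.
\]

For the second term, note that $D\beta\ge0$ and $\int_\R D\beta=\frac98\int_\R\beta=\frac94\frac z{(z+1)^2}y_*^{z+1}\le\frac9{16}y_*^{s-1}$. The bound on the density of $Y^*$ gives
\[
\E D\beta(Y^*)\le\frac9{32}\,y_*^{s-1}=\frac9{32}\exp\Big((s-1)L_Y(s)-3-\frac2{sz}\Big).
\]
The function $r\mapsto(r-1)L_Y(r)-\log\E|Y|^r$ is non-decreasing for $r\ge1$. By \eqref{eq:NO} we have $e^{2L_Y(4)}\le\E Y^6/\E Y^4\le\frac53\E Y^4$, and $\E Y^4\le3$. Thus
\[
\frac{e^{(s-1)L_Y(s)}}M\le\frac{e^{3L_Y(4)}}{\E Y^4}\le\Big(\frac53\Big)^{3/2}\sqrt3,
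\]
and so $\E D\beta(Y^*)\le0.053\,e^{-2/(sz)}M$. Now \eqref{eq:three} yields
\[
\frac{\E\psi(T)}M\ge\frac{5-s}{4s(s-1)}-0.053\,e^{-2/(sz)}-\frac34\eta.
\]
The first of the three expressions decreases in $s$ and the second increases. In \eqref{eq:eta} we have $\frac{z(1-z)}{2-z}\le3-2\sqrt2$. The number $m$ increases in $z$, equals $-\frac25$ at $z=\frac12$, and exceeds $\frac12$ at $z=\frac35$. This gives the following bounds.
\[
\begin{array}{c|ccc}
s&\frac{5-s}{4s(s-1)}&0.053\,e^{-2/(sz)}&\frac34\eta\\[3pt]\hline
{[2.5,\,2.6]}&\ge0.144&\le0.015&\le0.118\\
{[2.6,\,3]}&\ge0.083&\le0.028&\le0.040\\
{[3,\,3.5]}&\ge0.042&\le0.037&=0
\end{array}
\]
In each row $\E\psi(T)>0$.
\end{proof}

\section{Proof of Proposition \ref{prop:key} for $1\le s\le\frac52$}\label{sec:density}

We return to the variables $Y$ and $T$ of Section \ref{sub:YT}. Here it is essential that the coefficients of $R$ are at most $1$. Put $\sigma^2=\E R^2$ and $\tau=(\sigma^2+\frac13)^{1/2}$.

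\subsection{The density of $T$}
The next lemma combines majorization by the Fejér kernel, in the spirit of Esseen \cite{E66}, with Haagerup's way \cite{H81} of estimating products of cosines.

\begin{lemma}\label{lem:density}
The density of $T$ is at most $\frac3{2\sqrt{2\pi}\,\tau}$, which is less than $\frac3{5\tau}$.
\end{lemma}

\begin{proof}
If $R=0$, the density is at most $\frac34$ and the claim holds. So let $\sigma>0$. We first check that
\[
\frac43\,\omega(y)\le\max\Big\{1-y^2,\Big(1-\frac{|y|}2\Big)_+^2\Big\}\le\Big(\frac{\sin(\pi y/2)}{\pi y/2}\Big)^2=\frac2\pi\int_0^\pi\Big(1-\frac t\pi\Big)\cos(ty)\dd t.
\]
The first inequality is clear unless $v<|y|<u$. For fixed $y\in(0,2)$ consider $\frac{(u-y)^2}{2u(u-1)}$ as a function of $u\in(\max\{y,2-y\},2)$. Its derivative has the sign of $(2y-1)u-y$, so it has no interior maximum. Its limit at the left endpoint is at most $(1-y^2)_+$, and at $u=2$ it equals $(1-y/2)^2$. The second inequality follows from $\sin^2x\ge x^2-x^4/3$ and from $\sin\pi x\ge\pi x(1-x)$ on $[0,1]$.

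Let $b_j\in(0,1]$ be the non-zero coefficients of $R$. The density $\E\omega(y-R)$ of $T$ is then at most $\frac3{2\pi}\int_0^\pi(1-\frac t\pi)\prod_j|\cos b_jt|\dd t$. By the AM-GM inequality with weights $b_j^2/\sigma^2$, it is enough to show that for $0<b\le1$ and $m=\sigma^2/b^2$
\[
I:=\int_0^\pi\Big(1-\frac t\pi\Big)|\cos bt|^m\dd t\le\frac{\sqrt{\pi/2}}\tau.
\]
Reflection about $\frac\pi{2b}$ gives $I=\int_0^{\pi/(2b)}W(t)\cos^m(bt)\dd t$, where $W(t)=(1-\frac t\pi)_++(1-\frac1b+\frac t\pi)_+$ for $t\le\frac\pi{2b}$. Set $W(t)=0$ for larger $t$. Then
\[
W(t)\le\max\Big\{0,\,1-\frac t\pi,\,2-\frac1b\Big\}\le1,\qquad\int_0^\infty W=\frac\pi2.
\]

Suppose that $b^2\ge\frac23$. Watson's inequality $\Gamma(x+1)\ge\sqrt{x+1/4}\;\Gamma(x+\frac12)$ for $x\ge0$, see \cite{W59}, says that $\int_0^{\pi/2}\cos^mt\dd t\le\sqrt{\pi/(2m+1)}$. Hence $I\le\sqrt{\pi/(2\sigma^2+b^2)}\le\sqrt{\pi/2}/\tau$.

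Suppose that $b^2<\frac23$. Then $W\le W_0:=\max\{1-\frac t\pi,\frac79\}$. On $[0,1.9]$ we have $e^{-t^2/6}\ge1-\frac{t^2}6\ge1-\frac t\pi$, so on this interval $e^{-t^2/6}-W_0$ changes sign once, from $+$ to $-$. Four terms of the exponential series give
\[
\int_0^{1.9}e^{-t^2/6}\dd t>1.577>\frac\pi2>\frac79\cdot1.9+\frac{2\pi}{81}=\int_0^{1.9}W_0.
\]
It follows that $\int_0^xW\le\int_0^xe^{-t^2/6}\dd t$ for all $x\ge0$. Since $e^{-\sigma^2t^2/2}$ is decreasing,
\[
I\le\int_0^\infty W(t)e^{-\sigma^2t^2/2}\dd t\le\int_0^\infty e^{-t^2/6}e^{-\sigma^2t^2/2}\dd t=\frac{\sqrt{\pi/2}}\tau.\qedhere
\]
\end{proof}

\subsection{Estimates for $T$ and $Y$}
Inequality \eqref{eq:goal} and the quotient
\begin{equation}\label{eq:quot}
\frac{\Theta(s)}{\Theta(2)}=\frac{s(s-1)\,\E|T|^{s-2}\,\E Y^2}{2\,\E|Y|^s}
\end{equation}
do not change when $T$ and $Y$ are multiplied by the same positive number. For the rest of this section we replace $T$ and $Y$ by $T/\tau$ and $Y/\tau$, and we put $\ell=\frac56$. Then $\E Y^2\le1$, and $\PP(|T|\le y)\le y/\ell$ by Lemma \ref{lem:density}.

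Let $\mu$ be the measure on $(0,\infty)$ with density $y^{-1}\big(\PP(\ell|U|\le y)-\PP(|T|\le y)\big)$. This density takes values in $[0,\frac65]$ and has bounded support. If $h$ is even, $C^1$ on $(0,\infty)$ and $\int_0^1y|h'(y)|\dd y<\infty$, then by Fubini's theorem
\begin{equation}\label{eq:mu}
\E h(T)=\E h(\ell U)+\int yh'(y)\dd\mu(y).
\end{equation}
Define $Q(y)=\frac49y^2(3-y^2)$ and note that $Q\le1$.

\begin{lemma}\label{lem:mu}
We have $\int y^2\dd\mu<\frac12$ and $\int Q\dd\mu>\frac16$.
\end{lemma}

\begin{proof}
Let $\theta=1/(3\tau^2)\in(0,1]$. By \eqref{eq:Vmom}, $\E T^2=1-\frac\theta5(2-3\alpha^2)\le\frac65$. So $2\int y^2\dd\mu=\E T^2-\ell^2/3<1$. The fourth cumulant of $R$ is non-positive, and that of $V_\alpha$ equals $\frac1{175}(-6+8\alpha^2-6\alpha^4)$. Therefore
\[
\E(3-T^2)^2\le6+3(1-\E T^2)^2+\frac{9\theta^2}{175}(-6+8\alpha^2-6\alpha^4)=6+\frac{3\theta^2}{35}(2-12\alpha^2+9\alpha^4)\le\frac{216}{35}.
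\]
The function $h(y)=1-\frac19(3-y^2)^2$ satisfies $yh'=Q$, so \eqref{eq:mu} gives $\int Q\dd\mu\ge\frac{11}{35}-\frac29\ell^2+\frac1{45}\ell^4>0.17$.
\end{proof}

\begin{lemma}\label{lem:LY}
We have $L_Y(2)<\log\ell+\frac{11}{20}$ and $L_Y(\frac52)<\log\ell+\frac23$.
\end{lemma}

\begin{proof}
The right hand sides are $0.3676\ldots$ and $0.4843\ldots$. Enlarging $Y$, we may assume that $\E Y^2=1$. Differentiating the first inequality of \eqref{eq:H} at $r=2$ gives $L_Y(2)\le L_G(2)=0.3648\ldots$.

For the second bound let $m=\E|G|^3=\sqrt{8/\pi}$ and $X=|Y|/m$. Then $\E X^3\le\E X^2$ by \eqref{eq:H}, and $\E X^{5/2}\ge m^{-5/2}$. For $x=e^{-t}$,
\[
x^{5/2}\log x-x^3+x^2=e^{-5t/2}\big(2\sinh\tfrac t2-t\big).
\]
This is non-positive for $t\le0$. For $t>0$ it is at most
\[
\frac{t^3}{24}e^{-5t/2}\cosh\frac t2=\frac{t^3e^{-2t}+t^3e^{-3t}}{48}\le\frac{35}{384}e^{-3}.
\]
Hence $L_Y(\frac52)=\log m+L_X(\frac52)\le\log m+\frac{35}{384}e^{-3}m^{5/2}<0.483$.
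\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of \eqref{eq:goal} for $\frac32\le s\le\frac52$]
Let $B=\frac23$ for $z>0$ and $B=\frac{11}{20}$ for $z\le0$, and take
\[
\log\lambda=\log\ell+B-\frac1{z+1}-\frac1{z+2}.
\]
By Lemma \ref{lem:LY} and the monotonicity of $L_Y$, it suffices to show that $\E\psi(T)>0$. By \eqref{eq:mu},
\[
\E\psi(T)=E_0+\int y\psi'(y)\dd\mu(y),\qquad E_0=\E\psi(\ell U)=\frac{\ell^z}{z+1}\Big(\frac1{z+2}-B\Big),
\]
where $y\psi'(y)=y^z(1+z\log(y/\lambda))$.

\medskip
\noindent\emph{Case 1: $0<z\le\frac12$.} Put $c=1+\frac z2$. As $\log\lambda\le-\frac12$, we have $y\psi'(y)\ge y^z(c+z\log y)$. For $y\ge1$ this is at least $c\ge cQ(y)$. For $y\le1$ we have $Q(y)\le y^{3/2}\le y^{1+z}$, since the maximum of $\frac49\sqrt y(3-y^2)$, attained at $y^2=\frac35$, is less than $1$. So for $y\le1$
\[
y\psi'(y)-cQ(y)\ge y^z\big(c(1-y)+z\log y\big).
\]
The bracket is concave in $y$, vanishes at $1$ and is positive at $\frac19$. For $y\le\frac19$ it is at least $z\log(y/y_1)$, where $y_1=e^{-8c/(9z)}$. Thus $y\psi'(y)\ge cQ(y)-zy^z\log_+(y_1/y)$ for all $y>0$. Since $y_1^{z+1}\le e^{-4/3}e^{-8/(9z)}\le e^{-4/3}\frac{9z}{8e}$,
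\[
\int zy^z\log_+\frac{y_1}y\dd\mu(y)\le\frac65\cdot\frac{z\,y_1^{z+1}}{(z+1)^2}\le\frac{z^2}{7(z+1)^2}.
\]
Using Lemma \ref{lem:mu} and $\ell^z\le1$, we obtain
\[
\E\psi(T)>\frac c6-\frac{2z+1}{3(z+1)(z+2)}-\frac{z^2}{7(z+1)^2}=\frac{z^2(z+5)}{12(z+1)(z+2)}-\frac{z^2}{7(z+1)^2}>0.
\]

\medskip
\noindent\emph{Case 2: $z=-w$ with $0\le w\le\frac14$.} Now $y\psi'(y)=y^{-w}(C-w\log y)$, where $C=1+w\log\lambda\in[\frac35,1]$. For $y\le1$ this is at least $\frac35\ge\frac3{10}Q(y)$. For $y\ge1$ put $t=w\log y\le\frac18(y^2-1)$. Then
\[
y\psi'(y)=e^{-t}(C-t)\ge C-2t\ge\frac{17}{20}-\frac{y^2}4\ge\frac3{10}Q(y),
\]
because the quadratic $\frac2{15}x^2-\frac{13}{20}x+\frac{17}{20}$ has no real roots. Moreover $\frac1{2-w}-\frac{11}{20}\ge-\frac{1-5w}{20}$ and $\ell^{-w}\le1+\frac w5$, whence $E_0\ge-\frac1{20}$. By Lemma \ref{lem:mu}, $\E\psi(T)>-\frac1{20}+\frac3{10}\cdot\frac16=0$.

\medskip
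\noindent\emph{Case 3: $z=-w$ with $\frac14\le w\le\frac12$.} Let $\log y_0=\log\lambda+\frac1w$, which is decreasing in $w$. Then
\[
y\psi'(y)=-wy^{-w}\log\frac y{y_0}\ge-\frac{w}{e(2+w)}\,y_0^{-2-w}y^2\ge-\frac{y_0^{-2-w}}{5e}\,y^2.
\]
By Lemma \ref{lem:mu}, $\E\psi(T)\ge E_0-y_0^{-2-w}/(10e)$. If $w\le\frac25$, then $E_0\ge\frac1{35}$ and $\log y_0>\frac12$, so $\E\psi(T)\ge\frac1{35}-\frac1{10}e^{-2}>0$. If $w\ge\frac25$, then $E_0\ge\frac18$ and $\log y_0>-\frac3{10}$, so $\E\psi(T)\ge\frac18-\frac1{10}e^{-1/4}>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We have shown that every $s\in[\frac32,\frac72]$ is good. By Lemma \ref{lem:ind}, so is every $s\ge\frac32$.

Now let $1<s\le\frac32$. Formula \eqref{eq:mu} gives $(s-1)\E|T|^{s-2}\le\ell^{s-2}$. By \eqref{eq:H} and $\E Y^2\le1$ we have $\E|Y|^s\ge2^{s/2-1}\E Y^2$. Hence \eqref{eq:quot} yields
\[
\frac{\Theta(s)}{\Theta(2)}\le\frac s2\Big(\frac{\sqrt2}\ell\Big)^{2-s}\le\frac s2\,(1.7)^{2-s}\le\frac34\sqrt{1.7}<0.98.
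\]
By continuity the same bound holds at $s=1$. As $\Theta(2)>0$, we get $\Theta(s)<\Theta(2)$, and so $\vr_i(s)<\vr_i(2)$, for $1\le s\le\frac32$.
\end{proof}

\section{Proof of Theorem \ref{thm:fail}}\label{sec:fail}

Put
\[
\delta_n(r)=\log\Big\|\frac{S_n}{\sqrt n}\Big\|_r-\log\Big\|\frac{S_{n-1}}{\sqrt{n-1}}\Big\|_r.
\]
If $\delta_n(p)<\delta_n(q)$, then the vector $(1,\ldots,1,0)$ gives a larger ratio than $(1,\ldots,1)$, and \eqref{eq:flat} fails. We need two lemmas.

\begin{lemma}\label{lem:parity}
For $r\in(0,3]$, $r\ne2$, there is $d_r\ne0$ such that
\[
\delta_n(r)=\big((-1)^nd_r+o(1)\big)n^{-(1+r)/2}+O(n^{-2}).
\]
\end{lemma}

\begin{proof}
By scaling, $|y|^r$ is a non-zero constant multiple of $\int_0^\infty(\cos ty-1)t^{-1-r}\dd t$ for $r<2$, and of $\int_0^\infty(\cos ty-1+\frac12t^2y^2)t^{-1-r}\dd t$ for $2<r<4$. So for some $c_r\ne0$
\[
\E\Big|\frac{S_n}{\sqrt n}\Big|^r-\E|G|^r=c_r\int_0^\infty\Big(\cos^n\frac t{\sqrt n}-e^{-t^2/2}\Big)\frac{\mathrm dt}{t^{1+r}}.
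\]
Uniformly in $0\le t\le\frac\pi2\sqrt n$ we have $\cos^n\frac t{\sqrt n}=e^{-t^2/2}\big(1-\frac{t^4}{12n}+O(\frac{t^6+t^8}{n^2})\big)$. This range therefore contributes $c_r'n^{-1}+O(n^{-2})$ to the integral, for some constant $c_r'$. Up to an exponentially small error, the remaining range contributes
\[
n^{-r/2}\int_{-\pi/2}^{\pi/2}\cos^nt\sum_{k\ge1}\frac{(-1)^{kn}}{(k\pi+t)^{1+r}}\dd t=n^{-(1+r)/2}\Big(\sqrt{2\pi}\sum_{k\ge1}\frac{(-1)^{kn}}{(k\pi)^{1+r}}+o(1)\Big).
\]
The last series depends only on the parity of $n$, and its two values are different. Subtracting the expansions for $n$ and $n-1$ and applying the mean value theorem to the logarithm proves the claim.
\end{proof}

Let $\Theta_{n,x}$ be the function $\Theta$ of the vector $(1,\ldots,1,x)\in\R^n$ and the index $i=n$.

\begin{lemma}\label{lem:limit}
For fixed $s>1$ we have $n\Theta_{n,x}(s)\to s$ as $n\to\infty$. Along even $n$ we have $n\Theta_{n,x}(1)\to\frac32$. Both limits are uniform in $x\in[0,1)$.
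\end{lemma}

\begin{proof}
We use the notation of Section \ref{sub:YT}, where now $R$ has the law of $S_{n-2}$. For any choice of $x=x_n$, the variables $Y/\sqrt n$ and $T/\sqrt n$ converge in distribution to $G$, and each of their positive moments stays bounded. By Lemma \ref{lem:density}, the densities of $T/\sqrt n$ are uniformly bounded. So their moments of every order greater than $-1$ converge, and \eqref{eq:Theta} gives
\[
n\Theta_{n,x}(s)\to\frac{s(s-1)\,\E|G|^{s-2}}{\E|G|^s}=s.
\]
If $n$ is even, then $R$ takes even values. Conditionally on $R\ne0$, the variables $|S^{[n]}|$ and $|Y|$ have the same mean. Conditionally on $R=0$, their means differ by $1-\frac v2=\frac u2$. Thus $\Theta_{n,x}(1)=\frac32\PP(R=0)/\E|Y|$. It remains to use $\PP(R=0)\sim\sqrt{2/(\pi n)}$ and $\E|Y|\sim\sqrt{2n/\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
For $r>3$, Lemma \ref{lem:limit} and \eqref{eq:Theta} give $\vr_{n,x}(r-2)=1+O(n^{-1})$. With $1$ in place of $\vr_{n,x}(r-2)$, the integral in \eqref{eq:step} equals $\frac12\log\frac n{n-1}$. Hence $\delta_n(r)=O(n^{-2})$ for $r>3$. Also $\delta_n(2)=0$.

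In case (a), these facts and Lemma \ref{lem:parity} give
\[
\delta_n(q)-\delta_n(p)=\big((-1)^nd_q+o(1)\big)n^{-(1+q)/2}.
\]
In case (b) they give $\delta_n(q)-\delta_n(p)=\big(-(-1)^nd_p+o(1)\big)n^{-(1+p)/2}$. In both cases $\delta_n(p)<\delta_n(q)$ for all large $n$ of one parity.

In case (c) we have $1<p-2<\frac32$. By Lemma \ref{lem:limit}, for all large even $n$ and all $x\in[0,1)$ we have $\Theta_{n,x}(p-2)<\Theta_{n,x}(1)$, that is, $\vr_{n,x}(p-2)<\vr_{n,x}(1)$. Now \eqref{eq:step} gives $\delta_n(p)<\delta_n(3)$.
\end{proof}

\end{document}
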